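\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\Ord}{\mathrm{O}}
\newcommand{\ord}{\mathrm{o}}

\begin{document}

\begin{center}
{\Large Pebble Motion between $N^2\log N$ and $N^3$}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the pebble motion problem, labeled pebbles on an $N$-vertex graph are
rearranged by sliding them to adjacent empty vertices. Nakamigawa and
Sakuma proved that $\Ord(N^2\log N)$ moves suffice on trees. They
conjectured that the classical $\Theta(N^3)$ worst case occurs only on
cycles with boundedly many extra vertices.

We extend their theorem to all graphs. Every feasible puzzle with at
least two blanks can be solved in $\Ord(N^3/H+N^2\log N)$ moves, where
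the explicit parameter $H$ measures how far the puzzle is from a bare
cycle. We also show that $\Omega(N^3/H)$ moves are necessary on every
puzzle with $H\le N/10$. Thus the worst-case solution length of a puzzle
is determined up to a constant factor whenever its order exceeds
$N^2\log N$, and the conjecture follows. The upper bound is attained for
every order of $H$. Finally, we show that the bound of Nakamigawa and
Sakuma for trees is optimal in all three of its parameters.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Definition of the Pebble Motion Problem}

Let $G$ be a connected simple graph with $N$ vertices, called the
\textit{board graph}. A \textit{configuration} places $n$ labeled pebbles
on distinct vertices. The other $b:=N-n$ vertices are \textit{blanks}, and
a \textit{move} slides one pebble to an adjacent blank. The puzzle $(G,n)$
is \textit{feasible} if any two configurations are joined by a sequence of
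moves. In that case $\Delta(G,n)$ denotes the length of a shortest such
sequence for the worst pair of configurations.

\subsection{Background}

Kornhauser, Miller, and Spirakis~\cite{KMS} proved that
$\Delta(G,n)=\Ord(N^3)$ and that this order is attained. They expected few
graphs to attain it, and asked for an efficient way to estimate the number
of moves required.

The closest work to ours is that of Nakamigawa and Sakuma~\cite{NS}. Their
main theorem gives $\Ord(N^2\log N)$ moves on trees. For general graphs
their bounds include $\Ord(N^3/b+N^2\log N)$, and
$\Ord(N^3/N_1+N^2\log N_1)$ for two feasible boards glued at a vertex, the
smaller having $N_1$ vertices. They derive several necessary conditions
for cubic complexity, and show that a cycle with $\Ord(1)$ extra vertices
and $\Ord(1)$ blanks is cubic. They leave two conjectures open.
Conjecture~1 of~\cite{NS} says that $N^2\log N$ is the true order on trees.
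Conjecture~2 says that these modified cycles are the only cubic examples.

Two neighboring problems are relevant. Reversing the pebbles on a path with
one pendant edge is essentially the train reversal problem of Amato, Blum,
Irani, and Rubinfeld~\cite{ABIR}, for which Aggarwal and Leighton~\cite{AL}
proved a tight $\Omega(n^2\log n)$ lower bound. The order of growth in
Conjecture~1 should therefore be credited to them. Yu and Rus~\cite{YR}
studied fully occupied graphs on which pebbles rotate along cycles. In that
model McManamon and Yu~\cite{MY} showed that an $n$-cycle with a chord of
span $s$ needs $\Omega(n^2/s)$ rounds.

\subsection{Our Contributions}

We attach to each puzzle a number $H$ with $b<H\le N$. Informally, $H$
counts the vertices that remain when the long bare stretches of one
unavoidable cycle are ignored. Trees have $H=N$, and a long cycle with one
pendant edge has $H=2b+2$.

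\medskip\noindent\textbf{Theorem~\ref{main} (informal).}
\textit{Every feasible puzzle with at least two blanks satisfies}
\[
 \Delta(G,n)+N^2\log N=\Theta\bigl(N^3/H+N^2\log N\bigr).
\]

So the bound $\Ord(N^2\log N)$ holds on every graph that is not almost a
single cycle, and on the remaining graphs the exact order is $N^3/H$. The
case $H=\Ord(1)$ proves Conjecture~2 of~\cite{NS}.

\medskip\noindent\textbf{Theorem~\ref{tree} (informal).}
\textit{The tree bound of~\cite{NS} is optimal for every number of
vertices, every number of pebbles, and every maximum isthmus size
$k\ge2$.}

\subsection{High-level Technical Overview}

For the upper bound we replace $G$ by a $2$-connected graph of
\textit{cells}, each holding $\Theta(b)$ pebbles, in which any cycle can be
rotated. An extremal argument divides this graph into a large
\textit{track} and a family of \textit{sidings} with total capacity
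$\Omega(H)$. In one pass of the track, each siding collects the pebbles
addressed to it. Each siding then rearranges its pebbles, using part of the
track as a second tape. There are $\Ord(N/H)$ passes, which account for the
term $N^3/H$. The work in the sidings accounts for $N^2\log N$.

For the lower bounds we count pairs of pebbles. Reversing an order forces
$\Omega(n^2)$ pairs to meet, while a pebble that enters a small region
finds few partners there.

We take three things from~\cite{NS}: the tree theorem, which we apply to
trees with $\Ord(b)$ vertices; the idea of presenting pebbles at a vertex
along an $st$-numbering; and the idea of cutting a cycle at its least used
edge. Cyclic orders of triples are also used for a lower bound
in~\cite{MY}.

\subsection{Organization}

Section~\ref{pre} gives the definitions and quoted theorems, and
Section~\ref{results} states the results. Section~\ref{cells} develops the
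algorithm on cells. Sections~\ref{general} and~\ref{log} prove the results,
and Section~\ref{final} discusses what remains open. The Appendix shows how
pebble moves simulate the cells.

\section{Preliminaries}\label{pre}

Throughout, $b\ge2$, $G$ is not a cycle, and $(G,n)$ is feasible. All
implied constants are absolute.

\subsection{Feasibility and the tree theorem}

An \textit{isthmus} is a path whose edges are bridges, whose vertices are
cut vertices, and whose inner vertices have degree two. Let $k(G)$ be the
largest number of vertices in an isthmus, with $k(G)=1$ if there is none.

\medskip\noindent\textbf{Theorem A} (\cite{KMS}).
\textit{For $b\ge2$ and a connected graph $G$ that is not a cycle, the
puzzle is feasible if and only if $k(G)<b$. In that case
$\Delta(G,n)=\Ord(N^3)$.}

\medskip\noindent\textbf{Theorem B} (\cite[Theorem~1]{NS}).
\textit{If $G$ is a tree with $k=k(G)<b$, then
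$\Delta(G,n)=\Ord\bigl(nN+n^2\log(1+\min\{n,k\})\bigr)$.}

\subsection{The parameter $H$}

A \textit{junction} is a vertex of degree at least three. A vertex of $G$
is \textit{remote} if its distance from every junction exceeds $b$. A set
$R$ of vertices is a \textit{series set} if each of its vertices lies on a
cycle, and every cycle that meets $R$ contains $R$. The empty set is a
series set. Define
\[
 H=H(G,n):=N-\max\{|R| : R\text{ is a series set of remote vertices}\}.
\]

\subsection{Undoing a move sequence}

A move sequence \textit{performs} a permutation of some pebbles if it
permutes their positions accordingly and returns all other pebbles to
their places. We use the following standard observation.

\begin{la}\label{undo}
Interrupt a move sequence $W$ by sequences that perform exchanges of
disjoint pairs of pebbles, and then run $W$ backward without the
interruptions. The resulting sequence performs exactly these exchanges.
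\end{la}

\begin{proof}
Whether a move is legal depends only on the blanks. An exchange has the
effect of renaming two pebbles, and renaming commutes with moves.
\end{proof}

\section{Results}\label{results}

\subsection{General board graphs}

\begin{thm}\label{main}
Every feasible puzzle satisfies
\[
 \Delta(G,n)=\Ord\!\left(\frac{N^3}{H}+N^2\log N\right).
\]
If $H\le N/10$, then also $\Delta(G,n)\ge N^3/(16H)$.
\end{thm}

In particular, $\Delta(G,n)=\Theta(N^3/H)$ if $H\le N/\log N$, and
$\Delta(G,n)=\Ord(N^2\log N)$ otherwise.

Following~\cite{NS}, an \textit{edge-amalgamation} onto a cycle $C_0$
replaces each edge $xy$ of $C_0$ by a connected graph in which $x$ and $y$
are adjacent or both have degree at least two. The other vertices of these
graphs are new and distinct.

\begin{cor}\label{cubic}
For a family of feasible puzzles with $N\to\infty$, the following are
equivalent:
\begin{enumerate}
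\item $\Delta(G,n)=\Theta(N^3)$;
\item $H=\Ord(1)$;
\item $b=\Ord(1)$, and $G$ is an edge-amalgamation onto a cycle $C_0$ with
$N-|V(C_0)|=\Ord(1)$.
\end{enumerate}
\end{cor}

\subsection{Sharpness of the logarithmic term}

\begin{thm}\label{tree}
For all $n\ge1$, $k\ge2$, and $N>n+k$, there is an $N$-vertex tree $G$ with
$k(G)=k$ and
\[
 \Delta(G,n)=\Theta\bigl(nN+n^2\log(1+\min\{n,k\})\bigr).
\]
For suitable $n$ and $k$ it satisfies
$\Delta(G,n)\ge(\frac12-\ord(1))N^2\ln N$.
\end{thm}

The trees with $k=1$ are stars. The next result shows that the upper bound
of Theorem~\ref{main} is attained for every order of $H$.

\begin{thm}\label{pendant}
If $G$ is a cycle with one pendant edge and $2\le b\le N/2$, then
$H=\Theta(b)$ and $\Delta(G,n)=\Theta(N^3/b+N^2\log N)$.
\end{thm}

\section{Routing on a Graph of Cells}\label{cells}

\subsection{Cells, rotations, and mixes}

Let $\Gamma$ be a $2$-connected graph with $m$ vertices, called
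\textit{cells}. Each cell has $q$ \textit{places}. In a \textit{state},
each place is empty or holds one \textit{token}. There are two operations.
\begin{itemize}
\item A \textit{rotation} along a directed cycle moves the contents of each
cell of the cycle to the next one.
\item A \textit{mix} at a junction $x$ of $\Gamma$ permutes arbitrarily the
contents of the places of two cells in the closed neighborhood of $x$.
\end{itemize}
A \textit{batch} is a sequence of mixes in which mixes at different
junctions involve different cells. Let $h$ be the least positive integer
such that $\Gamma$ has a series set of at least $m-h$ cells, all of degree
two.

To connect this with $G$, we fix a set of $b$ vertices, the \textit{home},
and call the other vertices \textit{slots}. Tokens stand for the pebbles
that we currently care about. To \textit{simulate} an operation is to move
from a placement of these pebbles that represents the old state to one that
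represents the new state, with the blanks at home before and after. The
other pebbles may be scrambled.

\begin{prop}[Simulation]\label{sim}
Either $\Delta(G,n)=\Ord(N^2\log N)$, or there are a home, an integer $q$, a
$2$-connected graph $\Gamma$, and a notion of representation with the
following properties. We have $12\le mq\le N$ and $H=\Ord(qh)$, and $q=1$
if $\Gamma$ is a cycle. Moreover:
\begin{enumerate}
\item[\rm(S1)] The slots fall into $\Ord(1)$ classes, and any set of pebbles
lying in two classes represents some state. Representation is preserved
when tokens are discarded.
\item[\rm(S2)] If at most $t$ cells contain tokens, a rotation can be
simulated with $\Ord(Nq+\min\{t,h\}\,q^2\log 2q)$ moves.
\item[\rm(S3)] A batch of $j$ mixes can be simulated with
$\Ord(Nq+jq^2\log 2q)$ moves if $q>1$, and with $\Ord(jN)$ moves if $q=1$.
\item[\rm(S4)] If two cells may be mixed, any permutation of the pebbles
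that their tokens stand for can be performed with $\Ord(Nq+q^2\log 2q)$
moves.
\end{enumerate}
\end{prop}

The proof is in the Appendix. In the rest of this section we assume the
second alternative and that $\Gamma$ is not a cycle. To \textit{exchange}
two tokens means to perform the exchange of their pebbles. Our goal is the
following.

\begin{prop}\label{route}
In any represented state, any family of disjoint pairs of tokens can be
exchanged with
\[
 \Ord\bigl(Nqm^2/h+Nqm\log m+m^2q^2\log 2q\bigr)
\]
moves.
\end{prop}

We use $st$-numberings~\cite{ET}: for every edge $st$ of a $2$-connected
graph, the vertices can be ordered from $s$ to $t$ so that each of the other
vertices has both an earlier and a later neighbor.

\subsection{The track and its sidings}

A \textit{frame} consists of a path $L=\ell_1\cdots\ell_p$ with $p\ge2$ and
a nonempty sequence $S=(s_1,\dots,s_g)$ of further cells, such that
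\begin{itemize}
\item each $s_i$ has a neighbor among $\ell_p,s_1,\dots,s_{i-1}$ and a
neighbor among $s_{i+1},\dots,s_g,\ell_1$;
\item each component of $\Gamma-(L\cup S)$ has a neighbor on $L$.
\end{itemize}
The set $Y=L\cup S$ is the \textit{track}, and these components are the
\textit{sidings}. Put $\sigma=m-|Y|$. The track induces a $2$-connected
graph, since $\ell_2,\dots,\ell_p,s_1,\dots,s_g,\ell_1$ is an
$st$-numbering of it.

\begin{la}\label{frame}
There is a frame with $|Y|\ge m/3$ and $h\le6\sigma$.
\end{la}

\begin{proof}
An $st$-numbering of $\Gamma$ gives a frame with $|Y|=m$. Among the frames
with $|Y|\ge m/3$, choose one with $|Y|$ least, and then with $L$ longest.
If $|Y|\le2m/3$, then $h\le m\le3\sigma$. So assume $|Y|>2m/3$.

For a nonempty set $I\subseteq S$ of neighbors of $\ell_p$, let $S_I$ be the
set of cells reachable from $I$ by increasing paths in $S$. Then $(L,S_I)$
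is a frame, because each cell of $S\setminus S_I$ has a decreasing path to
$\ell_p$ that avoids $S_I$. Take $I$ minimal with $S_I=S$. If $I$ splits
into two nonempty parts, one of them gives a smaller track with at least
$|Y|/2>m/3$ cells, which is impossible. Hence $I=\{s_1\}$. If $g\ge2$, we
could now move $s_1$ from $S$ to the end of $L$. So $g=1$, and $Y$ is the
vertex set of a cycle $C$.

Every cycle is the track of a frame: take all but one of its cells as $L$,
and note that each remaining component has two neighbors on the cycle.
Therefore no cycle has length in $[m/3,|C|)$. It follows that $C$ has no
chord, so $\sigma\ge1$. It also follows that any two neighbors of a siding
$K$ are within distance $|K|+1$ along $C$. Otherwise we could replace the
shorter arc between them by a still shorter path through $K$.

For each siding $K$, mark an arc of at most $2|K|+3\le5|K|$ cells of $C$
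that contains all neighbors of $K$. The unmarked cells of $C$ have degree
two. They form a series set, since no siding joins the two arcs into which
two of them cut $C$. Hence $h\le6\sigma$.
\end{proof}

Fix this frame. The \textit{entrance} $x_K$ of a siding $K$ is its first
neighbor on $L$. It is a junction.

\subsection{Two tapes}

Two disjoint sequences of cells $\alpha_1,\dots,\alpha_t$ and
$\beta_1,\dots,\beta_t$, not containing the junction $x$, are
\textit{tapes at $x$} if $\alpha_1$ and $\beta_1$ are adjacent to $x$ and
the following holds, also with the two sequences interchanged. For each
$i\ge2$ there is a directed cycle that avoids all $\beta_j$ and consists of
\begin{itemize}
\item a path from $\alpha_i$ to $x$ with inner cells among
$\alpha_1,\dots,\alpha_{i-1}$, and
\item a path from $x$ to $\alpha_i$ avoiding $\alpha_1,\dots,\alpha_{i-1}$.
\end{itemize}
Initial segments of equal length are again tapes.

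\begin{la}\label{tapes}
Let $t$ be a power of two. Any family of disjoint pairs of tokens on two
tapes of length $t$ can be exchanged with
$\Ord(Nqt\log 2t+t^2q^2\log 2q)$ moves.
\end{la}

\begin{proof}
Discard all other tokens. We first show that chosen tokens on one tape can
be \textit{transferred} to equally many chosen empty places on the other
with $\Ord(t)$ operations. We think of a chosen empty place as being carried
along by rotations.

Each tape has a current length $i$, initially $t$. Its \textit{head} is the
cell preceding $x$ on its $i$th cycle, or its first cell if $i=1$. Mix the
two heads so as to put as many chosen tokens as possible into chosen places.
One head then contains nothing that is still waiting. Unless we are done,
rotate the current cycle of that tape and decrease its length by one. On
each tape, everything still waiting remains within the current length.
When nothing is waiting, invert the rotations in reverse order. This
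completes the transfer. At most $2t$ cells contain tokens at any time, so it
costs $\Ord(t(Nq+tq^2\log2q))$ moves.

For $t=1$ the lemma is (S4). For $t\ge2$, divide the pairs into two groups
of at most $tq$ tokens each. Treat each group in turn, with the other
discarded. Three transfers bring the group into the first halves of the
tapes: move it all to the first tape, then to the earliest places of the
second, and then move the overflow to the first half of the first tape.
Exchange the pairs recursively, and undo the transfers by
Lemma~\ref{undo}. The cost satisfies
\[
 F(t)\le2F(t/2)+\Ord(Nqt+t^2q^2\log2q),
\]
which gives the bound.
\end{proof}

\begin{la}\label{order}
Each siding $K$ has an ordering $c_1,\dots,c_{|K|}$ such that
\begin{enumerate}
\item $c_1$ is adjacent to $x_K$, and every other cell has an earlier
neighbor;
\item every cell has a later neighbor or a neighbor in $Y$;
\item for some power of two $t_K=\Omega(|K|)$, the cells
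$c_1,\dots,c_{t_K}$ form one of two tapes at $x_K$.
\end{enumerate}
\end{la}

\begin{proof}
Write $x=x_K$ and choose a neighbor $c_1\in K$ of $x$. Contracting $Y$ in
$\Gamma[Y\cup K]$ gives an edge or a $2$-connected graph. An $st$-numbering
from $c_1$ to the contracted vertex gives (1) and (2).

Take an $st$-numbering of $\Gamma[Y]$ from $x$ to a neighbor of $x$. Let
$X_1$ and $X_2$ be the first and second halves of $Y-x$. Each has at least
$|Y|/4\ge m/12$ cells, and each $X_j+x$ is connected. Let $K_j$ be the set
of cells from which an increasing path in $K$, possibly trivial, leads to a
cell with a neighbor in $X_j+x$. Then $K=K_1\cup K_2$. Choose $j$ with
$|K_j|\ge|K|/2$. Every earlier neighbor of a cell of $K_j$ lies in $K_j$,
so we may move $K_j$ to the front of the ordering without affecting (1)
and (2).

Let $t_K$ be the largest power of two not exceeding
$\min\{|K_j|,|X_{3-j}|\}$. For $2\le i\le t_K$, the required cycle runs from
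$x$ inside $X_j+x$, and then along a decreasing path of $K$ through $c_i$ to
$c_1$ and back to $x$. The other tape consists of the first $t_K$ cells of
$X_1$ if $j=2$, and of the last $t_K$ cells of $X_2$, in reverse order, if
$j=1$. Its cycles lie in $Y$. Each is formed by a decreasing path from the
given cell to $x$, an increasing path from that cell to the last cell, and
the edge from the last cell to $x$.
\end{proof}

\subsection{Delivery}

\begin{la}\label{deliver}
Let some tokens on the track be addressed to sidings, with $d_K\le q|K|$ of
them addressed to $K$. With $\Ord(m(Nq+\sigma q^2\log2q))$ moves, the tokens
addressed to each $K$ can be brought into its first $\lceil d_K/q\rceil$
cells. The procedure can be resumed with further tokens from the track, in
which case $d_K$ also counts those delivered earlier.
\end{la}

\begin{proof}
Call $c_1$ the \textit{buffer} of $K$. We maintain that after $j$
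\textit{pushes} into $K$, the cells $c_2,\dots,c_{j+1}$ are full of tokens
addressed to $K$, and the later cells contain no addressed token.

In one \textit{step} we walk along $L$ from $\ell_1$. At a cell $x$ we
consider, in a fixed order, the sidings $K$ with entrance $x$.
\begin{enumerate}
\item If $x$ contains a token addressed to $K$, or the buffer contains a
token addressed elsewhere, mix $x$ with the buffer. The buffer receives as
many tokens addressed to $K$ as possible. Its remaining places receive
contents that were in $x$, and everything else goes to $x$.
\item If a token addressed to $K$ is still in $x$, we push. After $j$
earlier pushes we then have $d_K>(j+1)q$, so $c_{j+2}$ exists. The walk
enters $c_1$, follows an increasing path through $c_{j+2}$, and leaves $K$
for a cell $y\in Y$. If $y=x$, rotate this detour at once and go on to the
next siding. Otherwise continue the walk from $y$, which lies in $S$ or
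later on $L$.
\end{enumerate}
When the walk reaches $S$, from $\ell_p$ or from a siding, it follows an
increasing path to $\ell_1$. We end the step by rotating the resulting
cycle. The invariant is preserved, because a buffer is full of its own
tokens when it is pushed.

Call a step without a push \textit{plain}. There are at most $\sigma$
pushes, and a plain step can be routed through any prescribed $s_i$. List
the cells of $L$ in order, each followed by its buffers. From step to step,
an undelivered addressed token in this list never moves backward and never
passes its own buffer. In a plain step it moves forward or leaves the end of
the list for $S$.

We proceed in three phases. First, continue until $m$ plain steps have
occurred. Each addressed token that started on $L$ has then been delivered
or has passed into $S$. Tokens entering at $\ell_1$ precede their buffers,
so from now on no addressed token enters $S$. Second, for $i=1,\dots,g$,
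continue until a plain step through $s_i$ has occurred. Tokens in $S$ move
only forward, so by induction $s_1,\dots,s_i$ stay free of addressed tokens
afterward. Third, $m$ further plain steps deliver all remaining tokens.

In total there are $\Ord(m)$ rotations and $\Ord(m)$ batches of at most
$\sigma$ mixes. If $q=1$, no token addressed elsewhere ever enters a buffer.
Each mix is then followed by the delivery of a token, so there are at most
$m$ mixes. The bound follows from (S2), (S3), and $h\le6\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{route}]
Divide the pairs into $\Ord(1)$ groups of at most $mq/6$ tokens. We treat
one group and discard all other tokens.

We first bring the group onto the track. Regard the empty places as holding
dummy tokens. The track always contains at least $mq/6$ dummies, so
$\Ord(1)$ successive deliveries fill all sidings with dummies.

We then work in rounds. In a round, address up to
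$\max\{1,\lfloor t_Kq/2\rfloor\}$ of the remaining pairs to each siding $K$,
and deliver them. Exchange the pairs in each siding by Lemmas~\ref{tapes}
and~\ref{order}, and undo the delivery by Lemma~\ref{undo}. If $t_Kq=1$, we
make one modification. When the second token of the pair arrives at $x_K$,
the first is in the buffer. We exchange them there by (S4) and discard both,
instead of pushing.

Every round but the last handles $\Omega(\sigma q)$ pairs, so there are
$\Ord(m/\sigma)$ rounds. Since $\sum_Kt_K\le\sigma$, each costs
\[
 \Ord\bigl(Nqm+Nq\sigma\log m+m\sigma q^2\log2q\bigr).
\]
Finally, undo the deliveries of dummies. As $\sigma\ge h/6$, the total is as
claimed.
\end{proof}

\section{General Board Graphs: Proof of Theorem~\ref{main}}\label{general}

\subsection{The upper bound}

We may assume the second alternative of Proposition~\ref{sim}. If $\Gamma$
is a cycle, then $H=\Ord(1)$ and Theorem~A applies. So assume that it is
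not.

The blanks of any configuration can be brought home with $\Ord(N^2)$ moves.
Indeed, take a path from a blank slot to an occupied home vertex. Advancing
the pebbles on it changes the occupancy only at its ends and costs fewer
than $N$ moves.

It remains to perform a permutation of the pebbles on the slots. Write it as
a product of two involutions, and divide the transpositions of each
according to the classes of their two slots. By (S1), $\Ord(1)$ applications
of Proposition~\ref{route} suffice. Since $mq\le N$ and $H=\Ord(qh)$, they
use $\Ord(N^3/H+N^2\log N)$ moves. \qed

\subsection{The lower bound}

Let $H\le N/10$. Let $R$ be a series set of $N-H$ remote vertices, and let
$C$ be a cycle containing it. Call the components of $G-R$ \textit{zones}.
Each zone meets $C$ in a single arc, since otherwise some cycle would
contain only part of $R$. By the maximality of $R$, each zone contains a
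junction, and hence has more than $b$ vertices. In particular $b<H$,
$n\ge0.9N$, and $N\ge30$.

The zones and the vertices of $R$, which we call \textit{parts}, are arranged
cyclically along $C$. Take any configuration and list its pebbles in a
cyclic order consistent with the parts. Let the target have the same
occupied vertices, with this order reversed. Consider a solution of length
$\lambda$. Some edge $e$ incident with $R$ is traversed at most
$\lambda/(N-H)$ times.

In $G-e$ the parts form a line. We maintain a list of the pebbles consistent
with this line, starting from the chosen order. Just before a pebble leaves
a zone, we reorder the pebbles of that zone to put it at the appropriate
end. A move across $e$ then shifts the list cyclically by one, and any other
move leaves it unchanged. At the end, a reordering within the zones produces
the reversed cyclic order.

If $a$ vertices precede a zone $Z$, the pebbles in $Z$ always have list
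positions in $[a-b+1,\,a+|Z|]$. This interval has fewer than $2|Z|$
elements. Merging overlapping intervals gives fixed disjoint intervals of
total size at most $2H$, and every reordering acts within one of them.

Say that two pebbles \textit{meet} if at some time they lie in the same
interval. At most $2H^2$ pairs meet at the start. A cyclic shift brings at
most one new pebble into each interval, so it creates at most $2H$ new
pairs. On the other hand, three pebbles no two of which meet keep their
cyclic order. So the pairs that never meet form a triangle-free graph, which
has at most $n^2/4$ edges by Mantel's theorem. Therefore
\[
 \frac{2H\lambda}{N-H}\ \ge\ \frac{n^2}{4}-\frac n2-2H^2\ \ge\ \frac{N^2}{7},
\]
and $\lambda\ge N^3/(16H)$. \qed

\subsection{The cubic regime}

\begin{proof}[Proof of Corollary~\ref{cubic}]
Theorem~\ref{main} shows that (1) and (2) are equivalent.

Assume (2), and take $R$ as above. Then $b<H=\Ord(1)$. Let $e$ be an edge
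incident with $R$. A path in $G-e$ between the ends of $e$ passes through a
chain of blocks. Together with $e$ they form a cyclic chain, in which
consecutive members share one vertex. Let $C_0$ be the cycle on these shared
vertices, and add each remaining branch of $G$ to one member from which it
hangs. Every member is an edge or is $2$-connected, so this exhibits $G$ as
an edge-amalgamation onto $C_0$. Each edge incident with $R$ is $e$ or a
bridge of $G-e$ on the path. Hence $R\subseteq V(C_0)$ and
$N-|V(C_0)|\le H$.

Assume (3). All but $\Ord(1)$ edges of $C_0$ are replaced by single edges.
The vertices between two such edges form a series set, and all but $\Ord(b)$
of them are remote. This gives (2).
\end{proof}

\section{The Logarithmic Term: Proofs of Theorems~\ref{tree}
and~\ref{pendant}}\label{log}

\begin{la}\label{pairs}
Let $W$ be a set of at most $2r+2$ vertices. Suppose that, during a move
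sequence, $\mu$ pairs of pebbles are at some time together in $W$. Then at
least $\mu/(r+1)-2(r+1)$ moves enter or leave $W$.
\end{la}

\begin{proof}
At most $(r+1)(2r+1)$ pairs are together at the start, and each entering
move creates at most $2r+1$ more. So at least $\mu/(2r+1)-(r+1)$ moves
enter. Reversing time gives the same bound for the moves that leave.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}]
Take a path $v_1v_2\cdots$ and attach a leaf $w_c$ to $v_c$ for each
$c=2+j(k-1)$ with $j\ge1$. The \textit{column} of $v_c$ and of $w_c$ is $c$.
List the vertices by column, with $w_c$ after $v_c$, and let $G$ be induced
by the first $N$ of them. Then $k(G)=k$, and $G$ contains at most $N/k$ of
the leaves $w_c$. The upper bound is Theorem~B.

Let pebble $i$ start on the $i$th vertex and have the $(N+1-i)$th as its
target. It must travel at least $(N-2i)/2$ edges. So the length $\lambda$ of
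any solution is $\Omega(nN)$.

Any two pebbles must share a column at some time. Let $\mu_c$ count the
pairs that do so in column $c$, so that $\sum_c\mu_c\ge\binom n2$. Put
$\rho=\min\{n,\lfloor(k-1)/2\rfloor\}$. For each leaf $w_c$ and each
$0\le r<\rho$, apply Lemma~\ref{pairs} to the columns $c-r,\dots,c+r$. These
sets have pairwise disjoint edge boundaries, and hence
\[
 \lambda\ \ge\ \binom n2\sum_{r=1}^{\rho}\frac1r-\frac Nk\,\rho(\rho+1)
 \ \ge\ \binom n2\ln\frac{\min\{n,k\}}2-nN .
\]
Together with $\lambda=\Omega(nN)$, this proves the first assertion. For the
second, take $k=\lceil N/\ln N\rceil$ and $n=N-k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pendant}]
Here $H=\min\{N,2b+2\}$. By Theorem~\ref{main}, it suffices to prove
$\Delta(G,n)=\Omega(N^2\log N)$. Put all pebbles on the cycle and ask for the
reverse cyclic order. Among any three pebbles, two must at some time occupy
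the two ends of the pendant edge. By Mantel's theorem, at least $n^2/4-n/2$
pairs do so. For each $r<(N-2)/2$, apply Lemma~\ref{pairs} to the leaf
together with the vertices within distance $r$ of the junction. Summing over
$r$ gives the bound.
\end{proof}

\section{Concluding Remarks}\label{final}

The parameter $H$ is computable in polynomial time. So Theorem~\ref{main}
supplies the estimate requested in~\cite{KMS}, for the worst instance of a
puzzle and up to a constant factor, throughout the range above $N^2\log N$.
We have counted only moves and have not optimized the time needed to find
them.

Three questions remain. The theorem does not determine $\Delta(G,n)$ for
individual puzzles below $N^2\log N$, where distances in $G$ also matter. It
does not cover a single blank, for which our local exchanges are not
available. And we do not know the best constant in the second assertion of
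Theorem~\ref{tree}.

\appendix
\section{Appendix: Proof of Proposition~\ref{sim}}

Let $C_*$ be a large absolute constant. We say that there are \textit{few}
blanks if $b<2C_*$, and \textit{many} otherwise. A path is feasible only for
$n\le1$, so we assume that $G$ has a junction.

\subsection{Moving the blanks}

Choose a junction $r$ as the root, on a cycle of length at least $0.9b$ if
there is such a cycle. The home consists of the first $b$ vertices of a
breadth-first search from $r$. Let $T$ be a spanning tree, specified below,
that extends the search tree on the home. When we contract the home, we call
the resulting vertex $o$.

\paragraph{Tours.}
For each vertex $v$ we define a subtree $B_v$ of $T$ with $b$ vertices that
contains $v$. If $v$ is in the home, or $v=o$, it is the home. For a slot $v$
with parent $p$, start with the blanks on $B_p$, and slide the pebble on $v$
to a leaf of $B_p$ other than $p$. The new blank set is $B_v$, and we say that
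the blanks are \textit{at $v$}. Only the pebbles on $v$ and its ancestors have
been displaced. In a \textit{tour}, the blanks traverse $T$ depth first and
return home by reversing these slides. A tour costs $\Ord(Nb)$ moves. While
the blanks are at $v$, we may perform permutations of undisplaced pebbles, and
these remain in effect after the tour.

\paragraph{Turns.}
Let $C$ be a cycle of $G$. If $C$ meets the home, we can shift the pebbles on
its slots cyclically by one slot. Otherwise, bring the blanks to a vertex $v$
of least depth on $C$ and send one blank around $C$. This shifts the pebbles
on $C-v$ cyclically, and we say that $v$ is \textit{skipped}. Either operation
is a \textit{turn} of $C$. It costs $\Ord(|C|)$ moves once the blanks are in
position.

\medskip
A \textit{corridor} is a maximal path whose inner vertices have degree two.

\begin{la}\label{local}
Let $X$ be a connected set of $\Ord(b)$ vertices that contains all blanks. Any
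permutation of the pebbles on $X$ can be performed with $\Ord(b^2\log b)$
moves if
\begin{enumerate}
\item[\rm(i)] some junction $x\in X$ is within distance $b-1$ of every vertex
in $G[X]$; or
\item[\rm(ii)] $X$ meets a corridor of bridges and has at most $b/2$ vertices
outside it.
\end{enumerate}
\end{la}

\begin{proof}
By Theorem~B, it suffices to find a tree in $G$ with $\Ord(b)$ vertices that
contains $X$ and has no isthmus with $b$ vertices.

In case (i), add three neighbors of $x$ and take a breadth-first tree from
$x$. It has height at most $b-1$, and $x$ has degree at least three in it. So
each isthmus is a descending path without a leaf, and has at most $b-1$
vertices.

In case (ii), take the whole corridor, which has at most $b+1$ vertices. At
each end that is a junction, attach a breadth-first tree on the part of $X$ on
that side together with two neighbors off the corridor. An isthmus lies either
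in one of these trees, which have height at most $b-1$, or in the corridor,
where it is an isthmus of $G$.
\end{proof}

\subsection{Few blanks}

Here $q=1$, the cells are the slots, and a token is the pebble on its slot. We
may assume $n\ge12$. It suffices to construct $\Gamma$ with $H=\Ord(h)$ so
that each rotation and each mix can be performed with $\Ord(N)$ moves. We
write $(u\,v)$ for the exchange of the pebbles on $u$ and $v$.

Let $T$ be the whole breadth-first tree, and let $G^\circ$ be the simple graph
obtained by contracting the home. For $c=o$ and for each cut vertex $c$ of
$G^\circ$, let $D_c$ be the union of the blocks whose vertex nearest to $o$ is
$c$. Let $A_c$ be the set of neighbors of $c$ in $D_c$. Choose
$v_c,v'_c\in A_c$, distinct if possible. The \textit{piece} $\Gamma_c$ is
$D_c-c$ with $v_c$ and $v'_c$ joined to all other members of $A_c$.

The pieces partition the slots. Each is a vertex, an edge, or $2$-connected:
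after one cell is deleted, every other cell still has a path to $A_c$, and
what remains of $A_c$ is connected. In Claims~\ref{c1}--\ref{c3}, costs are
counted with the blanks starting at $c$.

\begin{claim}\label{c1}
Two members of $A_c$ can be exchanged with $\Ord(1)$ moves if $c\ne o$, and
with $\Ord(N)$ moves if $c=o$.
\end{claim}

\begin{proof}
If $c\ne o$, apply Lemma~\ref{local}(i) at the junction $c$. If $c=o$ and
$b\ge3$, apply it at $r$; the home has height at most $b-2$ because $r$ is a
junction.

Now let the home be $\{r,r'\}$. The lemma exchanges any two slots adjacent to
the same home vertex. If $r'$ is adjacent to a slot, then $rr'$ is not a
bridge, by Theorem~A. A turn of a shortest cycle through $rr'$ takes a
neighbor $w$ of $r'$ to a neighbor $u$ of $r$, possibly $u=w$, and fixes
another neighbor $u'$ of $r$. Conjugating $(u\,u')$ gives $(w\,u')$. Every
exchange in $A_o$ is a product of $\Ord(1)$ of those obtained.
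\end{proof}

\begin{claim}\label{c2}
For $c\ne o$, the piece containing $c$ has a cell $a_c$ such that
$(a_c\,v_c)$ costs $\Ord(1)$ moves.
\end{claim}

\begin{proof}
Suppose that this piece contains a $G$-neighbor of $c$ other than its parent.
Take it as $a_c$. It is not an ancestor of $c$, so Lemma~\ref{local}(i)
applies at $c$.

Otherwise put $a_c=c$. The parent edge of $c$ is then a bridge of $G^\circ$.
If it is a bridge of $G$, let $x$ be the nearest junction among the proper
ancestors of $c$. The path from $x$ to $c$ is an isthmus, so $v_c$ is within
distance $b-1$ of $x$. Bring the blanks to $x$ and apply the lemma there. If
it is not a bridge of $G$, then $c$ has two neighbors in the home. So $c$ is a
junction within distance $b-1$ of the whole home, and the lemma applies with
the blanks at home.
\end{proof}

\begin{claim}\label{c3}
A cycle of $\Gamma_c$ can be rotated with $\Ord(|V(\Gamma_c)|)$ moves if
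$c\ne o$, and with $\Ord(N)$ moves if $c=o$.
\end{claim}

\begin{proof}
Suppose that the cycle uses added edges. Deleting them leaves at most four
paths with ends in $A_c$. Turn the cycle that each nontrivial path forms with
$c$. Then permute the first vertices of the paths by Claim~\ref{c1}.

Otherwise it is a cycle of $G$, and a turn skips a junction $x$. Let $u,u'$ be
the neighbors of $x$ on the cycle. Lemma~\ref{local}(i) at $x$ gives
$(u\,u')$. In the block of the cycle, take a shortest path from the parent of
$x$ to $\{u,u'\}$ that avoids $x$, ending at $u$, say. With $x$ it forms a
cycle whose turn skips neither $x$ nor $u$ and fixes $u'$. Conjugation gives
$(x\,u')$, and this exchange converts the turn of the original cycle into its
rotation.
\end{proof}

\paragraph{The graph $\Gamma$.}
For $c\ne o$, let $a'_c$ be a neighbor of $a_c$ in its own piece. If $a_c$
alone forms a piece $\Gamma_d$, put instead $a'_c=a_d$ when $d\ne o$, and
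$a'_c=a_c$ when $d=o$. The exchange $(a_c\,a'_c)$ costs $\Ord(N)$ moves. For a
piece with at most two cells this is Claim~\ref{c1} or~\ref{c2}. For a larger
piece, conjugate $(a_c\,v_c)$ by a rotation through $a_ca'_c$ to obtain
$(a'_c\,v_c)$, and combine the two.

Start with $\Gamma_o$ and add the pieces $\Gamma_c$ in the preorder of $c$ in
$T$. Attach each by the edges $a_cv_c$ and $a'_cv'_c$. Once there are two
cells, each piece is attached to both ends of an existing edge. So the
resulting graph $\Gamma$ is $2$-connected.

\paragraph{Rotations.}
Let $Z$ be a directed cycle of $\Gamma$, and let $\Gamma_c$ be the last piece
that it meets. If $Z$ is not contained in $\Gamma_c$, it passes through it on a
detour $a_c,v_c,\dots,v'_c,a'_c$. Replace the detour by the edge $a_ca'_c$ to
obtain $Z'$. This may degenerate to an edge, whose rotation is
$(a_c\,a'_c)$, or to a single vertex. Let $\gamma$ be the cyclic permutation
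$(a_c\,v_c\cdots v'_c)$. If $Z$ runs from $a_c$ to $v_c$, its rotation is
$\gamma$ followed by the rotation of $Z'$. In the other direction, it is the
rotation of $Z'$ followed by $\gamma^{-1}$.

The permutation $\gamma$ is the product of $(a_c\,v_c)$ and a cyclic shift of
$v_c,\dots,v'_c$. By the three claims, it costs $\Ord(|V(\Gamma_c)|)$ moves
with the blanks at $c$. Repeat the reduction on $Z'$. We obtain some factors in
reverse preorder, one central operation of cost $\Ord(N)$, and some factors in
preorder. Two tours serve all the factors, so the total cost is $\Ord(N)$.

\paragraph{Mixes.}
Let $x$ be a junction of $\Gamma$. Some exchange in its closed neighborhood
costs $\Ord(N)$ moves. Indeed, by the above, the ends of every added edge can
be exchanged at this cost. If $x$ is on no added edge, then
Lemma~\ref{local}(i) exchanges two of its neighbors other than its parent.

If this exchange involves two neighbors $u,u'$ of $x$, take a shortest path in
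$\Gamma-x$ from a third neighbor to $\{u,u'\}$, ending at $u$, say. Conjugating
by the resulting cycle through $x$ gives $(x\,u')$. So in any case $x$ can be
exchanged with some neighbor $u'$. For any other neighbor $w$, conjugating by a
cycle through $w,x,u'$ gives $(x\,w)$. Thus every mix costs $\Ord(N)$.

\paragraph{The bound on $H$.}
Let $F$ be a series set of at least $m-h$ cells of degree two. We may assume
$|F|\ge5$, since otherwise $H\le N=\Ord(h)$. With at most two exceptions, the
cells of the pieces with fewer than three cells lie on cycles of length at most
four, and so are not in $F$. Hence $F$ meets a $2$-connected piece $\Gamma_c$,
and then lies in it.

Remove from $F$ its at most three members of $A_c$ and its at most $h$ cut
vertices of $G^\circ$. The remaining set $F'$ consists of vertices of degree
two in $G$ that lie on cycles. A cycle of $G$ through $w\in F'$ either lies in
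$\Gamma_c$, or contains a path of $\Gamma_c$ through $w$ that meets $A_c$
exactly in its ends. Such a path closes to a cycle of $\Gamma_c$, directly or
through $v_c$. In both cases the cycle of $G$ contains $F'$. So $F'$ is a
series set of $G$ that omits $\Ord(h)$ vertices. It splits into $\Ord(h)$
paths, each with at most $2b$ vertices that are not remote. Thus $H=\Ord(h)$.

\subsection{Many blanks}

Put $q=\lfloor b/C_*\rfloor\ge2$ and $\Lambda=100q$.

\paragraph{Conveyors and halls.}
A \textit{long run} is a maximal path of slots of degree two that lies on a
cycle and has at least $3\Lambda$ vertices. Choose $T$ to contain a spanning
tree of each component left by deleting all long runs. Then $T$ omits at most
one of the edges incident with a long run, and we may take that edge to be in
the middle. From each long run we form a path called a \textit{conveyor}.
\begin{itemize}
\item If $T$ omits an edge of the run, remove a \textit{stub} from each end.
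The rest is the conveyor.
\item Otherwise the run descends in $T$ to a junction $z$. Remove a stub from
its upper end. The rest, together with $z$, is the conveyor.
\end{itemize}
Each stub has between $\Lambda$ and $\Lambda+q$ vertices, chosen so that the
number of vertices in the conveyor is a multiple of $q$.

Contract the home in $T$, and delete the conveyors except for their junctions
$z$. The remaining subtrees are the \textit{halls}. The \textit{top} of a hall
is $o$ or one of these junctions, and its other vertices are \textit{hall
slots}. Every slot is either a hall slot or a conveyor slot. Different halls
are joined in $G$ only by conveyors.

\begin{la}\label{window}
Let $U$ be a subtree of a hall with at most $b/100$ vertices and highest vertex
$u$. With the blanks at $u$, any permutation of the pebbles on $U-u$ can be
performed with $\Ord(b^2\log b)$ moves.
\end{la}

\begin{proof}
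The subtree $X=B_u\cup(U-u)$ of $T$ has at most $1.01b$ vertices. If it has no
isthmus with $b$ vertices, apply Theorem~B. Otherwise take a path of $b$
vertices in $X$, and delete $\lceil b/50\rceil$ vertices from each end to
obtain $P$. Then $|P|\ge0.95b$ and $|X\setminus P|\le0.06b$, and each vertex of
$P$ is within distance $b-1$ of all of $X$. If $P$ contains a junction, apply
Lemma~\ref{local}(i). If $P$ lies in a corridor of bridges, apply
Lemma~\ref{local}(ii).

In the remaining case $P$ consists of vertices of degree two and lies on a
cycle. By the choice of the root, $r$ lies on a cycle of length at least
$0.9b$, so the home has height at most $0.6b$. If $u=o$, apply
Lemma~\ref{local}(i) at $r$.

Suppose $u\ne o$. The path $P$ descends in $T$, so more than $0.3b$ of its
vertices are slots above $u$. They lie in one long run. Stubs are shorter than
$0.3b$, so $u$ is not on this run. Hence the run descends to a junction
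$z\in B_u$, which is $u$ or an ancestor of $u$. This $z$ is within distance
$b-1$ of $B_u$. It is within distance $0.06b$ of $U$, since the connecting
paths avoid $P$. Apply Lemma~\ref{local}(i) at $z$.
\end{proof}

We call an application of this lemma a \textit{window}. Every window below has
$\Ord(q)$ vertices, with a constant independent of $C_*$. We choose $C_*$ so
that this is at most $b/100$. If $n<\Lambda$, one window rearranges all
pebbles, and $\Delta(G,n)=\Ord(N^2\log N)$. Otherwise every hall has at least
$\Lambda$ hall slots, since it is the only hall or contains a stub.

\paragraph{Rooms and groups.}
Partition each hall into subtrees called \textit{rooms}, as follows. First cut
off the lowest $\Lambda$ vertices of each stub. Then repeatedly cut off a
minimal rooted subtree with at least $\Lambda$ hall slots. Finally merge any
remainder with an adjacent room. A room $Q$ has $|Q|\ge\Lambda$ hall slots, has
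diameter $\Ord(q)$, and is at the end of at most two conveyors.

Split the edges of each room into subtrees with between $2q$ and $6q$ edges.
Assign each hall slot to the subtree containing its parent edge, or to any
subtree containing it if it is the highest vertex of the room. This partitions
the hall slots of the room into \textit{groups} of between $2q$ and $7q$ slots,
each lying in a subtree with $\Ord(q)$ vertices.

\paragraph{The graph $\Gamma$.}
Cut each conveyor into segments of $q$ slots. These are cells, joined in a
path. Give each room $Q$ a total of $\lfloor|Q|/(10q)\rfloor\ge10$ cells. For
each conveyor ending at $Q$, two of these cells prolong its path. The others
form a clique, two of whose cells are called \textit{gates}. Join both gates to
the ends of these prolonged paths and to the gates of all adjacent rooms of the
hall. Each conveyor lies on a cycle of $G$ and each room has two gates, so
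$\Gamma$ is $2$-connected. It is not a cycle, and $12\le mq\le N$.

At least half of the room cells are junctions. Hence there are $\Ord(h)$ room
cells, $\Ord(h)$ conveyors, and $\Ord(qh)$ hall slots. Take a series set of at
least $m-h$ cells of degree two. The slots of its conveyor cells, other than
tops, form a series set of $G$. Indeed, a cycle of $G$ through a conveyor gives
a cycle of $\Gamma$ through that conveyor which uses only conveyors of the
original cycle. All but $\Ord(b)$ slots of each conveyor are remote, so
$H=\Ord(qh)$.

\paragraph{Representation.}
Call the set of tokens of a cell its \textit{load}. A state is represented if
the load of each conveyor cell lies on its segment, and the load of each room
cell lies within one group of its room.

For (S1), cut each group into at most seven sets of at most $q$ slots.
Distribute these sets among $\Ord(1)$ classes, so that each class receives from
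each room at most half as many sets as the room has cells. Put the conveyor
slots in the first class.

In the procedures below, a few slots are \textit{reserved}. A slot is
\textit{free} if it is not reserved and holds no token. At all times at most
$|Q|/10+5q<|Q|/2$ hall slots of a room $Q$ fail to be free. So some group of
$Q$ has $q$ free slots. To \textit{relocate} a load to $Q$, we exchange its
pebbles with those on free slots of such a group. This takes one window,
provided that the load lies in a subtree of the hall with $\Ord(q)$ vertices
that meets $Q$.

The closed neighborhood of a junction of $\Gamma$ consists of cells of one room
and of adjacent rooms. So a mix takes two relocations, and the permutation in
(S4) takes one window. A batch is carried out room by room in one tour. Moving
the blanks between two windows near the same room costs $\Ord(qb)$. This proves
(S3) and (S4).

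\paragraph{Rotations.}
Let $Z$ be a directed cycle of $\Gamma$. Consider the multigraph whose vertices
are the rooms and whose edges are the conveyors and the tree edges between
rooms. In it, $Z$ induces a closed walk. This walk enters each room at most
twice, because each entry uses a gate. Add loops to make all indegrees and
outdegrees equal to two. A $2$-regular bipartite multigraph is a union of two
perfect matchings, so the walk splits into two families of vertex-disjoint
directed cycles. Discard the cycles that use no conveyor. Following $T$ inside
the rooms, each family lifts to vertex-disjoint cycles of $G$.

Each passage of such a cycle through a hall includes a whole stub. So the $q$
slots before and the $q$ slots after each conveyor on the cycle are hall slots.
A skipped vertex is never among them or on such a conveyor, since it is a
junction of least depth on the cycle. For each of the two families we do the
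following.
\begin{enumerate}
\item Reserve the $q$ slots before each conveyor on the cycles. Relocate within
its room every load with a token on a reserved slot. Then, for each of these
conveyors, use one window to put the load that $Z$ sends into it on its
reserved slots.
\item Turn each cycle $q$ times. This advances each of its conveyors by one
cell.

One correction is needed if a cycle passes a top $z\ne o$ without skipping it
and without using its conveyor. After $q-1$ turns, the pebble from $z$ is on a
hall slot $q-1$ steps beyond $z$. Exchange it, by one window, with the pebble
just before $z$. The last turn then returns it to $z$. Omit this window if
neither pebble is a token.
\item Relocate each displaced room load to its room. Its tokens lie in its old
group, on the passage of the cycle through its room, or on the next $q$ slots of
the cycle. So one window suffices. Relocate each load that has left a conveyor
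to the room at that end.
\end{enumerate}
After both families, relocate each load that $Z$ sends to an adjacent room. The
rotated state is now represented.

During this procedure a room contains its own loads, at most two arriving
loads, at most $q$ reserved slots, and at most $q+1$ tokens carried in by
step~2. This justifies the bound on slots that are not free.

The procedure uses $\Ord(1)$ tours, and its turns cost $\Ord(Nq)$ moves. Each
window is charged to a nonempty load that is in a room before or after the
rotation, or whose segment contains a top. Each load is charged $\Ord(1)$
times, so there are $\Ord(\min\{t,h\})$ windows. This proves (S2) and completes
the proof of Proposition~\ref{sim}. \qed

\end{document}
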